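\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fd}{F_d}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Soluble groups of prime power exponent, weights and towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the order of the free $d$-generator soluble group of exponent $p^k$ and derived length $l$ is a tower of exactly $\min(k,l)$ exponentials, with a polynomially bounded function of $d$ on top. Thus Newman's lower bound in the restricted Burnside problem has the correct height for groups of bounded derived length. We obtain corresponding bounds for the nilpotency class, which extend Higgins' theorem from prime exponent to prime power exponent, and we apply them to soluble Engel groups.
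\end{abstract}

\maketitle

\section{Content}

Let $S(d,n,l)=\Fd/\Fd^n\Fd^{(l)}$ be the largest quotient of derived length at most $l$ of the Burnside group $B(d,n)$. Here $\Fd$ is the free group of rank $d\ge 2$, and $l\ge 1$. These groups are finite. For $l=2$ they are the metabelian groups $M(d,n)$ studied by Newman \cite{New} and Barmak \cite{Bar}. When $n$ is a prime power and $l$ is large in terms of $d$ and $n$, $S(d,n,l)$ is the restricted Burnside group $R(d,n)$.

Fix a prime $p$ and define the towers $T_0(x)=x$, $T_{h+1}(x)=p^{T_h(x)}$. We call $h$ the \textit{height} of $T_h$. Our main result (Theorems \ref{main} and \ref{height}) is that for $q=p^k$,
$$T_h(d)\ \le\ |S(d,q,l)|\ \le\ T_h\big(d^{\,q^{5l}}\big), \qquad h=\min(k,l).$$
So each of the first $k$ terms of the derived series adds one exponential to the order, and no later term adds another. For $p\ge 5$ the degree of the polynomial on top has to grow exponentially with $l$, as it does in our bound (Proposition \ref{degree}).

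For $k\ge 2$ we show that the nilpotency class of $S(d,q,l)$ is at most $T_{k-2}(d^{\,q^{5l}})$, and this height is also optimal when $l\ge k$. In particular, in groups of exponent $p^2$ and bounded derived length the class is polynomial in the number of generators. The same method shows that the class of a $d$-generator $n$-Engel group of bounded derived length is at most a tower of height $\lfloor \log_2 n\rfloor -1$, which is optimal for $n=2^k-1$ (Theorem \ref{engel}).

The main step is an inequality valid in every finite $p$-group (Theorem \ref{step}), which relates the exponent $p^k$ to the exponent $p^{k-1}$. We do not determine the height of $|R(d,q)|$, where the derived length grows with $d$. What our results say about that problem is explained in Section \ref{final}.

\section{Background on bounds in the restricted Burnside problem and soluble Burnside groups} \label{background}

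By Zel'manov's theorem \cite{Zel1,Zel2} there is a largest finite $d$-generator group $R(d,q)$ of exponent $q=p^k$. Vaughan-Lee and Zel'manov \cite{VZ2} bounded its order by a tower of height $q^{q^q}$, and the bounds were later improved by Groves and Vaughan-Lee \cite{GV}. In the other direction, Newman observed that iterating the Schreier formula gives a tower of height $k$ (see \cite{VZ3} and Section \ref{lower} below). As far as we know, no general upper bound in the literature has height comparable with $k$. Newman's groups have derived length $k$, so it is natural to ask whether higher towers can be obtained from a larger derived length.

For soluble groups there is an elementary upper bound. Let $G$ be a $d$-generator group of exponent dividing $q$ and derived length at most $l$. Put $\rho_0=d$ and $\rho_{i+1}=\rho_iq^{\rho_i}$. By the Schreier formula $G^{(i)}$ is generated by $\rho_i$ elements, so $|G|\le q^{\rho_0+\ldots+\rho_{l-1}}\le \rho_l$. Since $3k\rho_{i+1}\le p^{3k\rho_i}$, we get
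\begin{equation} \label{schreier}
|G|\le T_l(3kd).
\end{equation}
For $l=2$ this argument appears in \cite{New}, and the resulting estimates for $|M(2,2^k)|$ were sharpened by Barmak \cite{Bar}. The height in (\ref{schreier}) grows with $l$.

When the exponent is prime much more is true. Higgins \cite{Hig} bounded the class of a soluble $(p-1)$-Engel Lie algebra of characteristic $p$. His theorem has the following well-known consequence (see \cite{Khu}).

\begin{teo}[Higgins] \label{higgins}
A finite group of exponent $p$ and derived length at most $l$ has nilpotency class at most $1+(p-1)+\ldots+(p-1)^{l-1}\le p^{l-1}$.
\end{teo}

This gives the case $k=1$ of our main result. The case $q=4$ follows from Wright's theorem that a $d$-generator group of exponent $4$ has class at most $3d-1$ \cite{Wri}. For $k\ge 2$ the class cannot be bounded independently of $d$, as the metabelian groups $\Z_p\wr (\Z_p)^{d-1}$ show. We are not aware of an earlier determination of the height for $l>k\ge 2$ and $q>4$.

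\section{Norm ideals}

In this section and the next, $G$ is a finite $p$-group generated by $d\ge 2$ elements, and $q=p^k$. We write $[x,y]=xyx^{-1}y^{-1}$. An abelian section $B=M/N$, with $M,N$ normal in $G$, is a left $\Z G$-module by conjugation. The action of $\alpha\in \Z G$ on $b\in B$ is denoted $\alpha\cdot b$.

Let $\m$ be the kernel of the augmentation $\Z G\to \Fp$. The lower $p$-central series is defined by $P_1=G$, $P_{i+1}=[G,P_i]P_i^p$. The \textit{$p$-class} $c(G)$ is the least $c$ with $P_{c+1}=1$. It is an upper bound for the nilpotency class. We will use the following standard facts (see \cite[Chapter VIII]{HB}).

\begin{obs} \label{standard}
(i) The ideal $\m$ is generated by $p$ and the $d$ elements $x-1$, with $x$ a generator of $G$. Hence $\dim \m^i/\m^{i+1}\le (d+1)^i$. For every $e$, some power of $\m$ is contained in $p^e\Z G$.

(ii) $[P_i,P_j]\leqslant P_{i+j}$, and $P_i/P_{i+1}$ is elementary abelian of rank at most $d(d+1)^{i-1}$. Hence $\log_p|G|<(d+1)^{c(G)}$.

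(iii) For an abelian section as above, $\m\cdot (M/N)=[G,M]M^pN/N$. In particular $\m^t\cdot (P_j/P_{2j})=P_{j+t}/P_{2j}$ for $t\le j$.
\end{obs}

For $g\in G$ let $\sigma_n(g)=1+g+\ldots+g^{n-1}\in \Z G$, with $\sigma_0(g)=0$. If $B$ is an abelian normal subgroup and $b\in B$, then
\begin{equation} \label{power}
(bg)^n=(\sigma_n(g)\cdot b)\,g^n.
\end{equation}
For $k\ge 1$, the \textit{norm ideal} $J_k$ is the two-sided ideal of $\Z G$ generated by all the elements $\sigma_{p^k}(g)$. For abelian $G$ these ideals were used by Bachmuth, Heilbronn and Mochizuki \cite{BHM} to study $M(d,q)$. Note that $p^k=\sigma_{p^k}(1)\in J_k\subseteq \m$. So we can define the positive integer
$$\lambda_k(G)=\min\{\lambda \ : \ \m^\lambda\subseteq J_k\}.$$
This number does not increase when we pass to a quotient of $G$. Since $g^q-1=(g-1)\sigma_q(g)\in J_k$, we have $\lambda_k(G)=\lambda_k(G/G^q)$.

\begin{lema} \label{extension}
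If $G$ has exponent dividing $q$ and $B$ is an abelian normal subgroup, then $c(G)\le c(G/B)+\lambda_k(G/B)$.
\end{lema}
\begin{proof}
By (\ref{power}), the $G/B$-module $B$ is annihilated by every $\sigma_q(g)$. Thus $\m^{\lambda_k(G/B)}\cdot B=1$. Since $P_{c(G/B)+1}\leqslant B$, the result follows from Remark \ref{standard}(iii).
\end{proof}

\begin{lema} \label{base}
If $G$ has derived length at most $l$, then $\lambda_1(G)\le p^l$.
\end{lema}
\begin{proof}
We may assume $G^p=1$. Let $V=\Z G/J_1$. By (\ref{power}), $V\rtimes G$ has exponent $p$, and its derived length is at most $l+1$. By Theorem \ref{higgins} its class is at most $p^l$. Since $pV=0$, this gives $\m^{p^l}V=0$.
\end{proof}

The next lemma takes us from the exponent $q$ to the exponent $q/p$. Its proof is the classical argument of Dedekind and Artin for the independence of characters.

\begin{lema} \label{dedekind}
Let $B$ be an abelian normal subgroup of $G$ and let $g\in G$. If $y_1,\ldots,y_{q-1}$ lie in the subgroup $\sigma_{q/p}(g)\cdot B$, then
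$$(y_1-1)(y_2-1)\cdots(y_{q-1}-1)\in J_k.$$
\end{lema}
\begin{proof}
For $0\le t\le q-1$ let $\chi_t:B\to B$ be the homomorphism $b\mapsto \sigma_t(g)\cdot b$. Note that $\chi_0$ is trivial. If $t\ge 1$, write $t=p^vu$ with $p\nmid u$, so that $v\le k-1$. Then
$$\sigma_t(g)=\sigma_{p^v}(g)\,\sigma_u(g^{p^v}), \qquad \sigma_{q/p}(g)=\sigma_{p^v}(g)\,\sigma_{p^{k-1-v}}(g^{p^v}).$$
The element $\sigma_u(g^{p^v})$ is congruent to $u$ modulo $\m$, so it acts invertibly on $B$. Therefore $\chi_t(B)=\sigma_{p^v}(g)\cdot B$ contains $\sigma_{q/p}(g)\cdot B$, and we can choose $b_t\in B$ with $\chi_t(b_t)=y_t$.

We claim that for every $0\le s\le q-1$ and every $b\in B$, the following holds in the ring $\Z G/J_k$:
\begin{equation} \label{relation}
\sum_{i=0}^{s}\ \Big(\prod_{t=s+1}^{q-1}\big(\chi_i(b_t)-y_t\big)\Big)\,\chi_i(b)\,g^i=0.
\end{equation}
For $s=q-1$ the left side is $\sigma_q(bg)$, by (\ref{power}). Suppose the claim holds for some $s\ge 1$. Write (\ref{relation}) with $b_sb$ in place of $b$, and subtract (\ref{relation}) multiplied on the left by $y_s$. The elements of $B$ commute, so the $i$th term gets multiplied by $\chi_i(b_s)-y_s$. The term $i=s$ disappears, and what remains is the claim for $s-1$. For $s=0$, (\ref{relation}) reads $\prod_{t=1}^{q-1}(1-y_t)=0$.
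\end{proof}

Lemma \ref{dedekind} deals with one element $g$ at a time. We show now that few elements are needed.

\begin{lema} \label{few}
Let $k\ge 2$ and $\lambda\ge \lambda_{k-1}(G)$. There exist $g_1,\ldots,g_r\in G$, with $r\le (d+1)^{\lambda+1}$, such that $J_{k-1}=\sum_{s=1}^r\sigma_{q/p}(g_s)\,\Z G$.
\end{lema}
\begin{proof}
Let $J=J_{k-1}$. The set of elements $\sigma_{q/p}(g)$ is closed under conjugation, so it generates $J$ as a right ideal and it spans the $\Fp$-vector space $J/J\m$. Since $\m^{\lambda+1}\subseteq J\m\subseteq J\subseteq \m$, this space has dimension at most $\sum_{i=1}^{\lambda}(d+1)^i$. Choose elements $g_s$ which give a basis, and add to them the identity of $G$. The right ideal $J'$ generated by the $\sigma_{q/p}(g_s)$ satisfies $J=J'+J\m$, and then $J=J'+J\m^t$ for every $t$. But $p^{k-1}\in J'$, so $\m^t\subseteq J'$ for $t$ large. Thus $J=J'$.
\end{proof}

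\section{Weights}

To apply Lemma \ref{dedekind} to many abelian sections at once, we filter the group ring by assigning weights to the terms of a series of subgroups, as Jennings \cite{Jen} and Lazard \cite{Laz} did. In their filtrations the $i$th term has weight $i$. We use a large power of $i$ instead. Then both commuting two factors and applying Lemma \ref{dedekind} strictly increase the weight.

From now on $k\ge 2$ unless otherwise stated, and
$$a=\lceil \log_2 q\rceil+1.$$
Thus $3\le a\le q\le 2^{a-1}$. If $A$ is a quotient ring of $\Z G$ and $N$ is normal in $G$, we denote by $I(N)$ the ideal of $A$ generated by the elements $y-1$ with $y\in N$. It is spanned additively by the elements $(y-1)g$, with $y\in N$ and $g\in G$.

\begin{lema} \label{weights}
Let $A$ be a non-zero quotient ring of $\Z G/J_k$ and let $c,r\ge 1$. Let $H_1,H_2,\ldots$ be normal subgroups of $G$ such that $[H_i,H_j]\leqslant H_{i+j}$ for all $i,j$, and $H_i=1$ for $i>c$. Suppose that each $H_i$ is generated by subgroups $H_{i,1},\ldots,H_{i,r}$ such that, for each $s$,
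$$(y_1-1)\cdots(y_{q-1}-1)\in I(H_{2i}) \quad \textrm{for all } y_1,\ldots,y_{q-1}\in H_{i,s}.$$
Then $I(H_1)^{qrc^a}=0$.
\end{lema}
\begin{proof}
A \textit{labeled product} is an expression $(y_1-1)\cdots(y_N-1)$, $N\ge 0$, together with labels $i_1,\ldots,i_N$ such that $y_t\in H_{i_t}$. Its \textit{weight} is $\sum_t i_t^{\,a-1}$. Let $A_w$ be the additive subgroup of $A$ generated by the elements $\pi g$, where $\pi$ is a labeled product of weight at least $w$ and $g\in G$. Since the $H_i$ are normal, $A_w$ is an ideal and $A_wA_{w'}\subseteq A_{w+w'}$. Moreover $A_0=A$ and $I(H_i)\subseteq A_{i^{a-1}}$.

A labeled product which is non-zero in $A$ has fewer than $\lambda_k(G)$ factors, and its labels are at most $c$. So there is a non-zero labeled product $\pi$ of maximum weight $W$, and $A_{W+1}=0$.

Step 1: We may assume that each $y_t$ lies in one of the subgroups $H_{i_t,s}$. Indeed, if $y_t=zz'$ with $z,z'\in H_{i_t}$, then
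$$y_t-1=(z-1)+(z'-1)+(z-1)(z'-1).$$
The last term contributes to $\pi$ an element of $A_{W+1}=0$. So we can replace $y_t$ by $z$ or by $z'$ and still have a non-zero product of weight $W$. Writing $y_t$ as a product of elements of the subgroups $H_{i_t,s}$ and repeating, we arrive at $y_t\in H_{i_t,s_t}$ for some $s_t$. We call $(i_t,s_t)$ the \textit{type} of the $t$th factor.

Step 2: The value of $\pi$ does not depend on the order of its factors. If $y\in H_i$ and $z\in H_j$, then
$$(y-1)(z-1)-(z-1)(y-1)=([y,z]-1)zy\in I(H_{i+j}).$$
Since $(i+j)^{a-1}>i^{a-1}+j^{a-1}$, exchanging two adjacent factors changes $\pi$ by an element of $A_{W+1}=0$.

Step 3: There are at most $q-2$ factors of each type. Suppose $q-1$ factors have type $(i,s)$. By Step 2 we can make them consecutive, and by hypothesis their product lies in $I(H_{2i})$. But $(2i)^{a-1}\ge q\,i^{a-1}>(q-1)i^{a-1}$. So $\pi\in A_{W+1}=0$, a contradiction.

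It follows that $W\le (q-2)r\sum_{i=1}^c i^{a-1}<qrc^a$. Therefore $I(H_1)^{qrc^a}\subseteq A_{qrc^a}=0$.
\end{proof}

\begin{teo} \label{step}
Let $G$ be a finite $p$-group generated by $d\ge 2$ elements and let $k\ge 2$. Let $\lambda, c$ be positive integers with $\lambda\ge \lambda_{k-1}(G)$ and $c\ge c(G)$. Then
$$\lambda_k(G)\le \big(d^{\,6\lambda}c\big)^a.$$
\end{teo}
\begin{proof}
Let $A=\Z G/J_k$. We treat separately the subgroup $P_{2\lambda+1}$ and the quotient $G/P_{2\lambda+1}$.

Step 1: The subgroup. For $i\ge 1$ consider the abelian section $B_i=P_{i+\lambda}/P_{2i+2\lambda}$. Let $H_i$ be the preimage in $G$ of the submodule $J_{k-1}\cdot B_i$. It is a normal subgroup. Since $\m^\lambda\subseteq J_{k-1}$, Remark \ref{standard}(iii) gives
$$P_{i+2\lambda}\leqslant H_i\leqslant P_{i+\lambda}.$$
Hence $[H_i,H_j]\leqslant P_{i+j+2\lambda}\leqslant H_{i+j}$, and $H_i=1$ for $i>c$.

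Take $g_1,\ldots,g_r$ as in Lemma \ref{few} and let $H_{i,s}$ be the preimage of $\sigma_{q/p}(g_s)\cdot B_i$. These $r$ subgroups generate $H_i$. We apply Lemma \ref{dedekind} to the group $G/P_{2i+2\lambda}$ and its abelian normal subgroup $B_i$. It says that for $y_1,\ldots,y_{q-1}\in H_{i,s}$, the element $(y_1-1)\cdots(y_{q-1}-1)$ of $A$ lies in $I(P_{2i+2\lambda})\subseteq I(H_{2i})$. So Lemma \ref{weights} applies. Since $P_{2\lambda+1}\leqslant H_1$, we obtain
$$I(P_{2\lambda+1})^{\nu_1}=0, \qquad \nu_1=q(d+1)^{\lambda+1}c^a.$$

Step 2: The quotient. Let $\overline{G}=G/P_{2\lambda+1}$, $I=pA+I(P_{2\lambda+1})$ and $\overline{A}=A/I$. We apply Lemma \ref{weights} to $\overline{G}$, the ring $\overline{A}$ and the lower $p$-central series of $\overline{G}$, which has at most $2\lambda$ non-trivial terms. By Remark \ref{standard}(ii), every subgroup of $\overline{G}$ is generated by $(d+1)^{2\lambda}$ cyclic subgroups. If $y_1,\ldots,y_{q-1}\in\langle y\rangle$, then $(y_1-1)\cdots(y_{q-1}-1)$ is a multiple of $(y-1)^{q-1}$. In characteristic $p$ this last element equals $\sigma_q(y)$, so it is zero in $\overline{A}$. The hypotheses of the lemma hold, and we conclude that
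$$\m^{\nu_2}A\subseteq I, \qquad \nu_2=q(d+1)^{2\lambda}(2\lambda)^a.$$

Step 3: The estimate. Since $p^k=0$ in $A$ and $k\le \nu_1$, Step 1 gives $I^{2\nu_1}=0$. Therefore
$$\lambda_k(G)\le 2\nu_1\nu_2=2q^2\,(d+1)^{3\lambda+1}\,(2\lambda)^a\,c^a.$$
Finally $2q^2\le d^{2a}$, $(d+1)^{3\lambda+1}\le d^{8\lambda}\le d^{3a\lambda}$ and $(2\lambda)^a\le d^{a\lambda}$.
\end{proof}

The bound in Theorem \ref{step} is polynomial in the $p$-class of $G$, although the rank of a section $P_i/P_{i+1}$ can be exponential in $i$. For this reason we can apply it once for each term of the derived series without raising the tower.

\section{Upper bounds for $|S(d,p^k,l)|$}

\begin{prop} \label{soluble}
Let $G$ be a finite $p$-group of derived length at most $l$, generated by $d\ge 2$ elements. Let $k\ge 2$ and $\lambda\ge\lambda_{k-1}(G)$. Then both $c(G/G^q)$ and $\lambda_k(G)$ are at most $d^{\,11a^{l+1}\lambda}$.
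\end{prop}
\begin{proof}
We may assume $G^q=1$. Define $c_0=1$ and $c_{i+1}=(d^{7\lambda}c_i)^a$. We claim that $c(G/G^{(i)})\le c_i$. This is clear for $i=0$. If it holds for $i$, then Theorem \ref{step} gives
$$\lambda_k(G/G^{(i)})\le (d^{6\lambda}c_i)^a,$$
and by Lemma \ref{extension}, $c(G/G^{(i+1)})\le c_i+(d^{6\lambda}c_i)^a\le c_{i+1}$. This proves the claim. Taking $i=l$ we see that $c(G)$ and $\lambda_k(G)$ are at most
$$c_{l+1}=d^{\,7\lambda(a+a^2+\ldots+a^{l+1})}.$$
Since $a\ge 3$, the sum in the exponent is at most $\frac32a^{l+1}$.
\end{proof}

\begin{teo} \label{main}
Let $G$ be a finite $p$-group of derived length at most $l$, generated by $d\ge 2$ elements. Let $k\ge 1$, $q=p^k$ and $x=d^{\,q^{5l}}$.

(i) If $k\ge 2$, then $\lambda_k(G)\le T_{k-2}(x)$.

(ii) If $k\ge 2$ and $G^q=1$, then $G$ has nilpotency class at most $T_{k-2}(x)$.

(iii) If $G^q=1$, then $|G|\le T_k(x)$.
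\end{teo}
\begin{proof}
If $G^p=1$, the lower $p$-central series is the lower central series. By Theorem \ref{higgins} and Remark \ref{standard}(ii), $\log_p|G|\le d^{\,2p^{l-1}}\le x$. This proves (iii) for $k=1$.

Let $k\ge 2$ and $b=11a^{l+1}$. Define $\Lambda_1=p^l$ and $\Lambda_{j+1}=d^{\,b\Lambda_j}$. By Lemma \ref{base}, $\lambda_1(G)\le\Lambda_1$. We apply Proposition \ref{soluble} to the exponents $p^2,p^3,\ldots,p^k$ in turn, noting that the constant $a$ is largest for $p^k$. We obtain $\lambda_k(G)\le\Lambda_k$. If $G^q=1$, we also obtain $c(G)\le\Lambda_k$, and then $\log_p|G|\le d^{\,2\Lambda_k}\le\Lambda_{k+1}$. So the three statements follow if we show that $\Lambda_j\le T_{j-2}(x)$ for every $j\ge 2$.

Let $u=bd$. Since $d\le p^d$ and $2u\le p^u$, we have
$$2u\Lambda_{j+1}\le p^u\,p^{u\Lambda_j}\le p^{2u\Lambda_j}.$$
By induction, $2u\Lambda_j\le T_{j-2}(2u\Lambda_2)$. Now $2u\Lambda_2=2bd\cdot d^{\,bp^l}\le d^{\,2bp^l}$. Since $q\ge 4$, $a\le q$ and $p\le q^{1/2}$,
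$$2bp^l=22\,a^{l+1}p^l\le q^{5/2}\,q^{l+1}\,q^{l/2}\le q^{5l}.$$
Thus $2u\Lambda_2\le x$.
\end{proof}

\begin{ej}
Fix $l$. A $d$-generator group of exponent $9$ and derived length $l$ has class at most $d^C$ and order at most $3^{3^{d^C}}$, where $C$ depends only on $l$. For exponent $8$ the class is at most $2^{d^C}$ and the order is at most triply exponential in $d^C$. In both cases (\ref{schreier}) gives a tower of height $l$.
\end{ej}

\section{Lower bounds} \label{lower}

The constructions in this section are known. We include them to show that Theorem \ref{main} has the right shape. They rest on the following remark, which is Newman's argument.

\begin{obs} \label{newman}
Let $N$ be a normal subgroup of finite index $m$ in $\Fd$. Then $N$ is free of rank $1+(d-1)m\ge m$, so $|\Fd/N^pN'|\ge p^m$. Passing from $\Fd/N$ to $\Fd/N^pN'$ multiplies the exponent by a divisor of $p$ and adds at most one to the derived length.
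\end{obs}

Define $N_0=\Fd$, $N_{i+1}=N_i^pN_i'$ and $Q(d,h)=\Fd/N_h$. This group has exponent dividing $p^h$ and derived length at most $h$. Since $|Q(d,1)|=p^d$, Remark \ref{newman} gives $|Q(d,h)|\ge T_h(d)$ for $h\ge 1$.

\begin{teo} \label{height}
Let $d\ge 2$, $k,l\ge 1$, $q=p^k$ and $h=\min(k,l)$. Then
$$T_h(d)\le |S(d,q,l)|\le T_h\big(d^{\,q^{5l}}\big).$$
If $d\ge 3$ and $l\ge k\ge 2$, the nilpotency class of $S(d,q,l)$ lies between $T_{k-2}(d-1)$ and $T_{k-2}(d^{\,q^{5l}})$.
\end{teo}
\begin{proof}
The upper bounds follow from Theorem \ref{main} if $l\ge k$, and from (\ref{schreier}) if $l<k$. The lower bound for the order holds because $Q(d,h)$ is a quotient of $S(d,q,l)$.

For the class, let $Q=Q(d-1,k-1)$. The wreath product $\Z_p\wr Q=\Fp Q\rtimes Q$ has $d$ generators, exponent dividing $q$ and derived length at most $k$. By Jennings' theorem \cite{Jen}, the $j$th power of the augmentation ideal of $\Fp Q$ is non-zero for $j=\log_p|Q|$. So the class of $\Z_p\wr Q$ is greater than $\log_p|Q|\ge T_{k-2}(d-1)$.
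\end{proof}

For $p\ge 5$ there are insoluble locally finite groups of exponent $p$. This was proved by Bachmuth, Mochizuki and Walkup for $p=5$ \cite{BMW} and by Razmyslov in general \cite{Raz}. It implies that the degree $q^{5l}$ cannot be replaced by a subexponential function of $l$.

\begin{prop} \label{degree}
Let $p\ge 5$, $l\ge k\ge 1$ and $c=2^{l-k+1}-1$. If $d\ge \max(2,c)$, then $|S(d,p^k,l)|\ge T_k\big(\binom{d}{c}\big)$.
\end{prop}
\begin{proof}
The group $Q=\Fd/\Fd^p\gamma_{c+1}(\Fd)$ has derived length at most $l-k+1$. Consider the $\binom dc$ commutators $[x_{i_1},[x_{i_2},\ldots,[x_{i_{c-1}},x_{i_c}]\ldots]]$ in its generators, with $i_1<\ldots<i_c$. They are central. None of them is trivial, for otherwise every finite group of exponent $p$ would have class less than $c$. The endomorphism of $Q$ which fixes $x_{i_1},\ldots,x_{i_c}$ and kills the other generators fixes one of these commutators and kills the rest. So they are independent, and $|Q|\ge p^{\binom dc}$. Now apply Remark \ref{newman} $k-1$ times.
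\end{proof}

\section{Engel identities}

A group is \textit{$n$-Engel} if it satisfies the identity $[y,[y,\ldots,[y,x]\ldots]]=1$, with $n$ occurrences of $y$. Gruenberg \cite{Gru} proved that a finitely generated soluble Engel group is nilpotent. Part (i) of Theorem \ref{main} makes no assumption on the exponent of $G$, so we can use it to bound the class.

In this section and in Corollary \ref{general} the towers have base $2$. For fixed $p$, a tower of base $p$ is bounded by a tower of base $2$ and the same height, once the number on top is multiplied by a constant.

\begin{teo} \label{engel}
Let $k\ge 2$, $n<2^k$ and $l\ge 1$. There exists $C=C(k,l)$ such that every $n$-Engel group of derived length at most $l$ generated by $d\ge 2$ elements has nilpotency class at most $T_{k-2}(d^C)$. If $n=2^k-1$, $l\ge k$ and $d\ge 3$, there is such a group of class greater than $T_{k-2}(d-1)$.
\end{teo}
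\begin{proof}
Let $G$ be as in the statement. It is nilpotent and finitely generated, hence residually finite, so we may assume that it is a finite $p$-group. Burns and Medvedev \cite{BM} proved that there are integers $c_0$ and $e$, depending only on $n$, such that in every finite $n$-Engel group the subgroup $\gamma_{c_0+1}$ has exponent dividing $e$. If $p\nmid e$, the class of $G$ is at most $c_0$.

Suppose $p\mid e$. Then $\gamma_{c_0+1}(G)$ has a series of length at most $le$ whose terms are normal in $G$ and whose factors $V$ are elementary abelian. By the Engel identity, $(g-1)^n$ annihilates $V$ for every $g\in G$. Since $n\le p^k-1$, so does $\sigma_{p^k}(g)$, which is congruent to $(g-1)^{p^k-1}$ modulo $p$. Thus $\m^{\lambda_k(G)}$ annihilates $V$, and the class of $G$ is at most $c_0+le\lambda_k(G)$. Only finitely many primes divide $e$, so the upper bound follows from Theorem \ref{main}(i).

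For the last statement take $p=2$ and the group $G=\Z_2\wr Q(d-1,k-1)$ from the proof of Theorem \ref{height}. It has a normal series $G=G_0\geqslant G_1\geqslant\ldots\geqslant G_k=1$ with elementary abelian factors. For $g\in G$ we have $g^{2^i}\in G_i$, so $(g-1)^{2^i}$ annihilates $G_i/G_{i+1}$. Hence $G$ is $n$-Engel for $n=1+2+\ldots+2^{k-1}=2^k-1$.
\end{proof}

\section{Other exponents, unbounded derived length} \label{final}

Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity. Applying Remark \ref{newman} with these primes one after the other, we see that for $l\ge\Omega(n)$ the order of $S(d,n,l)$ is at least a tower of height $\Omega(n)$. The next result gives an upper bound of height at most $2\Omega(n)^2$.

\begin{coro} \label{general}
Let $n\ge 2$ and let $k$ be the largest multiplicity of a prime factor of $n$. There exists $C=C(n,l)$ such that $|S(d,n,l)|\le T_{2k\Omega(n)}(d^C)$ for every $d\ge 2$.
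\end{coro}
\begin{proof}
By a theorem of Fumagalli, Leinen and Puglisi \cite{FLP}, a finite soluble group $G$ of exponent dividing $n$ has a normal series $G=G_0\geqslant G_1\geqslant\ldots\geqslant G_{2\Omega(n)}=1$ with nilpotent factors. Take $G=S(d,n,l)$. The subgroup $G_i$ is generated by $d|G:G_i|$ elements. Theorem \ref{main}, applied to the Sylow subgroups of $G_i/G_{i+1}$, gives $|G_i:G_{i+1}|\le T_k\big((d|G:G_i|)^{C'}\big)$ with $C'=C'(n,l)$. By induction $|G:G_i|\le T_{ki}(d^{C_i})$, with $C_i$ independent of $d$.
\end{proof}

We do not know whether the true height is $\Omega(n)$ for every $n$.

Finally we return to prime powers and to towers of base $p$. Theorem \ref{main} is uniform in $l$, so it applies to $R(d,q)$ itself. Since $d^{\,q^{5l}}\le T_2(5kl+d)$, we deduce the following

\begin{coro} \label{restricted}
If $l$ is the derived length of $R(d,p^k)$, then $|R(d,p^k)|\le T_{k+2}(5kl+d)$.
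\end{coro}

In other words, if the order of $R(d,p^k)$ is a tower of height $k+2+j$, then its derived length is already a tower of height about $j$. Some dependence on the derived length is unavoidable when $p\ge 5$: by Proposition \ref{degree}, $|R(d,p^k)|$ is not bounded by $T_k(d^C)$ for any constant $C$. For $p=2$ we know of no such obstruction, and by Wright's theorem there is none for exponent $4$. The first case which we cannot decide is whether $|R(d,8)|$ is at most triply exponential in a power of $d$.

\begin{thebibliography}{99}

\bibitem{BHM} S. Bachmuth, H.A. Heilbronn and H.Y. Mochizuki. \textit{Burnside metabelian groups}. Proc. Roy. Soc. London Ser. A 307 (1968), 235--250.

\bibitem{BMW} S. Bachmuth, H.Y. Mochizuki and D. Walkup. \textit{A nonsolvable group of exponent 5}. Bull. Amer. Math. Soc. 76 (1970), 638--640.

\bibitem{Bar} J.A. Barmak. \textit{Invariants for metabelian groups of prime power exponent, colorings and stairs}. arXiv preprint (2020).

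\bibitem{BM} R.G. Burns and Y. Medvedev. \textit{A note on Engel groups and local nilpotence}. J. Austral. Math. Soc. Ser. A 64 (1998), 92--100.

\bibitem{FLP} F. Fumagalli, F. Leinen and O. Puglisi. \textit{The Fitting height is bounded by a function of the exponent}. arXiv:2110.08852.

\bibitem{GV} D. Groves and M. Vaughan-Lee. \textit{Finite groups of bounded exponent}. Bull. London Math. Soc. 35 (2003), 37--40.

\bibitem{Gru} K.W. Gruenberg. \textit{Two theorems on Engel groups}. Proc. Cambridge Philos. Soc. 49 (1953), 377--380.

\bibitem{Hig} P.J. Higgins. \textit{Lie rings satisfying the Engel condition}. Proc. Cambridge Philos. Soc. 50 (1954), 8--15.

\bibitem{HB} B. Huppert and N. Blackburn. \textit{Finite groups II}. Springer, 1982.

\bibitem{Jen} S.A. Jennings. \textit{The structure of the group ring of a $p$-group over a modular field}. Trans. Amer. Math. Soc. 50 (1941), 175--185.

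\bibitem{Khu} E.I. Khukhro. \textit{Nilpotent groups and their automorphisms}. De Gruyter, 1993.

\bibitem{Laz} M. Lazard. \textit{Sur les groupes nilpotents et les anneaux de Lie}. Ann. Sci. \'Ecole Norm. Sup. (3) 71 (1954), 101--190.

\bibitem{New} M.F. Newman. \textit{Metabelian groups of prime-power exponent}. Groups--Korea 1983, Lecture Notes in Math. 1098, Springer, 1984, 87--98.

\bibitem{Raz} Yu.P. Razmyslov. \textit{On Engel Lie algebras}. Algebra i Logika 10 (1971), 33--44.

\bibitem{VZ2} M. Vaughan-Lee and E.I. Zel'manov. \textit{Upper bounds in the restricted Burnside problem II}. Internat. J. Algebra Comput. 6 (1996), 735--744.

\bibitem{VZ3} M. Vaughan-Lee and E.I. Zel'manov. \textit{Bounds in the restricted Burnside problem}. J. Austral. Math. Soc. Ser. A 67 (1999), 261--271.

\bibitem{Wri} C.R.B. Wright. \textit{On the nilpotency class of a group of exponent four}. Pacific J. Math. 11 (1961), 387--394.

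\bibitem{Zel1} E.I. Zel'manov. \textit{Solution of the restricted Burnside problem for groups of odd exponent}. Math. USSR-Izv. 36 (1991), 41--60.

\bibitem{Zel2} E.I. Zel'manov. \textit{A solution of the restricted Burnside problem for $2$-groups}. Math. USSR-Sb. 72 (1992), 543--565.

\end{thebibliography}

\end{document}
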